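\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ASM}{\operatorname{ASM}}
\newcommand{\AST}{\operatorname{AST}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\hf}{\tfrac12}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cell}[4]{\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}}

\begin{document}

\title[Three-colourings of alternating sign triangles]
{Three-colourings of alternating sign triangles\\ and an elliptic identity for odd-order DASASMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

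\begin{abstract}
Ayyer, Behrend and Fischer showed that alternating sign triangles, which encode an extreme class of
diagonally and antidiagonally symmetric alternating sign matrices (DASASMs), are equinumerous with
alternating sign matrices, even when the numbers of $-1$'s and of inversions are prescribed. We
lift their theorem to an identity for Baxter's elliptic solid-on-solid model. The identity holds
for an arbitrary crossing parameter, involves all DASASMs of odd order, and allows regions of zeros
of any size on both sides. Their theorem is a trigonometric limit of it. A different specialization
gives a refinement of a new kind: when matrices and triangles are viewed as three-colourings, the
numbers of points of each colour have the same distribution on the two sets, jointly with the sizes
of the two regions of zeros. This strengthens a recent theorem of Gangl. We also show that neither
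the number of $-1$'s nor the inversion number can be added to the colour statistics.
\end{abstract}

\maketitle

\section{Introduction}

Consider arrays with entries in $\{0,1,-1\}$ whose non-zero entries alternate in every row and
column, whose row sums are $1$, and in which no column has $-1$ as its topmost non-zero entry. Such
an array is an \emph{alternating sign matrix} (ASM) of order $n$ if it is an $n\times n$ square,
and an \emph{alternating sign triangle} (AST) of order $n$ if it has the shape
$(a_{ij})_{1\le i\le n,\ i\le j\le 2n-i}$. We write $\ASM(n)$ and $\AST(n)$ for the two sets. Here
is one of each, for $n=3$.
\begin{equation}\label{example}
\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}
\qquad\qquad
\begin{matrix}0&0&1&0&0\\&1&-1&1&\\&&1&&\end{matrix}
\end{equation}

Zeilberger \cite{Zei} and Kuperberg \cite{Kup} proved that
$|\ASM(n)|=\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$. Ayyer, Behrend and Fischer \cite{ABF} found ASTs while
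studying extreme \emph{diagonally and antidiagonally symmetric ASMs} (DASASMs), and showed that
they are counted by the same numbers. More precisely, the number $\mu$ of $-1$'s and the inversion
number $\inv$ have the same joint distribution on both sets \cite[Theorems 1.2 and 5.5]{ABF}. Here
$\inv$ is half the number of zero entries for which the sum of the entries to the left equals the
sum of the entries above.

Fischer \cite{Fis} then proved that the statistic $\rho$ on ASTs proposed in \cite{ABF} is
distributed like the position of the $1$ in the top row of an ASM; see \cite{Hon} for related
results on trapezoids. For an ASM, let $T_L$ and $T_R$ be the side lengths of the largest triangles
of zeros in the top left and top right corners. For an AST, let them be the numbers of consecutive
zero columns at the left and right ends. Behrend conjectured that $(\mu,\inv,T_L,T_R)$ has the same
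distribution on both sets \cite[Section 8]{Fis}, and Gangl \cite{Gan} has recently proved this for
the pair $(T_L,T_R)$.

\subsection{Three-colourings}
For an ASM or AST with entries $a_{ij}$, extended by zeros, put
\begin{equation}\label{height}
h_{ij}=i+j-2\sum_{i'\le i,\ j'\le j}a_{i'j'}.
\end{equation}
We attach these numbers to the upper corners of the entries. These are the $n(n+1)$ points $(i,j)$
with $0\le i<n$, where $0\le j\le n$ for an ASM and $i\le j\le 2n-1-i$ for an AST. The
\emph{colour} of a point is $h_{ij}\bmod 3$ for an ASM and $(1-h_{ij})\bmod 3$ for an AST. Adjacent
points have different colours. For \eqref{example} we get
\[
\begin{matrix}0&1&2&0\\1&2&1&2\\2&1&2&1\end{matrix}
\qquad\qquad\qquad
\begin{matrix}1&0&2&1&0&2\\&2&1&2&1&\\&&2&1&&\end{matrix}
\]
Let $\col=(\col_0,\col_1,\col_2)$ record the number of points of each colour. The correspondence
between square ice and three-colourings is due to Lenard, and the colour counts were introduced by
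Baxter \cite{Bax70}. Their distribution on ASMs was studied by Rosengren \cite{Ros09,Ros11} and by
Razumov and Stroganov \cite{RS}.

\begin{theo}\label{colour}
For every $n\ge1$, the statistics $\col_0,\col_1,\col_2,T_L,T_R$ have the same joint distribution
on $\ASM(n)$ and on $\AST(n)$.
\end{theo}

Forgetting the colours gives Gangl's theorem. As far as we know, the statement for $\col$ alone is
also new. The case $n=3$ is shown below, where an array without $-1$ is given by the columns of its
$1$'s from top to bottom.
\[
\begin{array}{c|ccccccc}
\text{ASM}&123&132&213&231&312&321&\eqref{example}\\
\text{AST}&123&143&423&243&523&543&\eqref{example}\\ \hline
\col&(4,5,3)&(3,5,4)&(3,5,4)&(3,4,5)&(3,4,5)&(4,3,5)&(2,5,5)\\
(T_L,T_R)&(0,2)&(0,1)&(1,1)&(1,1)&(1,0)&(2,0)&(1,1)
\end{array}
\]
One would like to add the older statistics to Theorem~\ref{colour}, or to use more colours. Neither
is possible.

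\begin{prop}\label{sharp}
The pairs $(\col,\inv)$ and $(\col,\mu)$ are in general not equidistributed on $\ASM(n)$ and
$\AST(n)$. Nor is $(\col,\rho)$ on ASTs distributed like $\col$ together with the position of the
$1$ in the top or bottom row on ASMs. The analogue of Theorem~\ref{colour} for a modulus $m\ge4$
fails, however the colours are relabelled.
\end{prop}

\subsection{An elliptic identity}
Although $\col$ and $\mu$ cannot be combined as statistics, the two equidistributions do have a
common generalization. In Section~\ref{weights} we define elliptic weights $\W$ for ASMs and for
odd-order DASASMs. They depend on a theta function $[x]$, with arbitrary nome and crossing
parameter, on complex numbers $\kappa,v,\beta_1,\beta_2,\beta_3$, and on spectral parameters. We
write
\[
\varphi(u)=[u-\beta_1][u-\beta_2][u-\beta_3].
\]

\begin{theo}\label{elliptic}
Let $k,l\ge0$ and $k+l\le n$. Assume that
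\begin{equation}\label{hyp}
\varphi(v-\kappa-k)=0\ \text{ if }k>0,\qquad \varphi(v-\kappa-n-1+l)=0\ \text{ if }l>0.
\end{equation}
If all spectral parameters are equal to $v$, then
\[
\sum_D\W(D)=\varphi(v)^n\sum_{\substack{A\in\ASM(n+1)\\T_L(A)\ge k,\ T_R(A)\ge l}}\W(A),
\]
where $D$ runs over the DASASMs of order $2n+1$ for which the first $k$ and the last $l$ columns of
the fundamental triangle $\{(i,j):i\le j\le2n+2-i\}$ are zero.
\end{theo}

Condition \eqref{hyp} only fixes two of the $\beta_i$, and these do not occur in $\W(A)$. Versions
with unequal spectral parameters are given in Theorems~\ref{full} and~\ref{cut}.

We use two specializations in which only the DASASMs corresponding to ASTs survive. In the first,
$[x]$ has period $3$, so that the three zeros of $\varphi$ can cover all of $v-\kappa+\mathbb Z$.
This gives Theorem~\ref{colour}. The second is a trigonometric limit. For $k=l=0$ it returns
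\cite[Theorems 1.2 and 5.5]{ABF}, and in general it takes the form that Behrend predicted.

\begin{cor}\label{trig}
The statistics $\mu,\inv,T_L,T_R$ have the same joint distribution on $\ASM(n)$ and on $\AST(n)$.
\end{cor}

\subsection{Outline of the paper}
Section~\ref{basics} introduces height functions and proves Proposition~\ref{sharp}.
Section~\ref{weights} contains the weights and their local equations. In Section~\ref{char} we
treat $k=l=0$ by evaluating in the central spectral parameter, as was done for the six-vertex model
in \cite{BFK,ABF}. In Section~\ref{zeros} we reduce the general case to this one. The two
specializations are carried out in Section~\ref{special}.

\section{Basics: Height functions and proof of Proposition~\ref{sharp}}\label{basics}

\subsection{Square and triangular configurations}\label{configs}
From now on, unless an order is specified, ASMs and ASTs have order $n+1$ and DASASMs have order
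$N=2n+1$.

Adding a constant $\kappa$ to \eqref{height} identifies ASMs with \emph{square configurations}.
These are arrays of \emph{heights} $(h_{ij})_{0\le i,j\le n+1}$ in which neighbours differ by
$\pm1$, with $h_{0j}=h_{j0}=\kappa+j$ and $h_{n+1,j}=h_{j,n+1}=\kappa+n+1-j$. The \emph{cell}
$(i,j)$ has the corners
\[
\cell{\mathrm{NW}}{\mathrm{NE}}{\mathrm{SW}}{\mathrm{SE}}\ =\
\cell{h_{i-1,j-1}}{h_{i-1,j}}{h_{i,j-1}}{h_{ij}}\,.
\]
A zero entry has \emph{kind $a$} if $\mathrm{NE}=\mathrm{SW}$, and \emph{kind $b$} otherwise. For
both ASMs and ASTs there are $2\inv$ zeros of kind $a$ and $n(n+1)-2\mu-2\inv$ zeros of kind $b$.

In the same way, adding a constant $\lambda$ to \eqref{height} and restricting to the fundamental
triangle identifies DASASMs with \emph{triangular configurations}. These are arrays
$(h_{ij})_{0\le i\le n,\ i\le j\le N-i}$ with $h_{0j}=\lambda+j$ in which neighbours differ by
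$\pm1$. For $1\le i\le n$, row $i$ consists of
\begin{itemize}
\item the \emph{bulk cells} $(i,j)$, $i<j<N+1-i$;
\item a \emph{left boundary cell} with \emph{upper}, \emph{middle} and \emph{lower} heights
$h_{i-1,i-1}$, $h_{i-1,i}$, $h_{ii}$;
\item a \emph{right boundary cell} with upper, middle and lower heights $h_{i-1,N+1-i}$,
$h_{i-1,N-i}$, $h_{i,N-i}$.
\end{itemize}
The points $(i,j)$ with $0<i<j<N-i$ are \emph{interior}, and $(h_{nn},h_{n,n+1})$ is the
\emph{bottom edge}.

A boundary cell has entry $0$ exactly when its upper and lower heights differ. We call it
\emph{outgoing} if the height increases by $2$ going down the left boundary, or decreases by $2$
going down the right boundary. The other boundary zeros are \emph{incoming}. The number of outgoing
cells minus the number of incoming cells is $n$ if $h_{n,n+1}=h_{nn}+1$, and $n+1$ otherwise. So
there are at least $n$ outgoing cells, with equality if and only if there is no incoming cell and
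$h_{n,n+1}=h_{nn}+1$. We call these configurations \emph{extreme}.

By \cite[Sections 2.4 and 2.5]{ABF}, changing the $-1$'s in the boundary cells to $0$'s is a
bijection from the extreme configurations to $\AST(n+1)$. It preserves the zero columns. It also
preserves the heights \eqref{height}, because the bulk entries are unchanged, and on both sides
$h_{ii}-h_{i-1,i-1}$ is $2$ or $0$ according as column $i$ of the AST has sum $0$ or $1$. On the
left boundary, an outgoing cell becomes a zero of kind $a$ and a $-1$ becomes a zero of kind $b$.
On the right boundary the two kinds are interchanged.

\subsection{Proof of Proposition~\ref{sharp}}
In order $3$, the ASMs with $\col=(3,5,4)$ both have one inversion, whereas the AST $423$ has two.

In order $4$, the AST $6234$ has $\col=(5,7,8)$, $\mu=0$ and $\rho=4$. In an ASM with these colour
counts, the colours $0,1,2$ occur $1,3,5$ times on the nine points $1\le i,j\le3$. Colour $2$ must
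then occupy the centre and the corners of this $3\times3$ block. So these five heights are $2$, and
the other four are $1,1,1,3$ in some order. Hence all four corner entries of the ASM vanish, and
$a_{22}$ or $a_{33}$ is $-1$.

In order $2$, the two ASMs differ in one height, which is $0$ or $2$. The two ASTs differ in a pair
of heights, which is $(0,1)$ or $(2,3)$. For $m\ge4$ the colour vectors thus differ in two
coordinates on one side and in four on the other.\qed

\section{Weights, local equations and the partition functions}\label{weights}

\subsection{Theta functions}
For $0<|p|<1$ let
\[
\theta(z)=\sum_{m\ge0}(-1)^mp^{m(m+1)/2}\sin((2m+1)z),\qquad [x]=\theta(\gamma x)/\theta(\gamma).
\]
The function $[x]$ is odd and entire, $[1]=1$, and its zeros are simple and form a lattice
$\Lambda\not\ni1$. For $\omega\in\Lambda$ we have
$[x+\omega]=\varepsilon e^{\eta(x+\omega/2)}[x]$, where $\varepsilon=\pm1$ and $\eta$ depend on
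$\omega$. A meromorphic function $F$ has \emph{type} $(m,\nu)$ if
\[
F(x+\omega)=\varepsilon^me^{\eta(m(x+\omega/2)-\nu)}F(x)\qquad(\omega\in\Lambda).
\]
Types add under multiplication. The function $[x-\nu]$ has type $(1,\nu)$, and $[2x]$ has type
$(4,0)$. We shall repeatedly use the following classical fact.
\begin{equation}\label{liouville}
\parbox{0.85\textwidth}{\emph{An entire function of type $(m,\nu)$ vanishes identically if it has
$m$ zeros, distinct modulo $\Lambda$, whose sum is not congruent to $\nu$.}}
\end{equation}
The four \emph{half-periods}, that is, the classes in $\frac12\Lambda/\Lambda$, have sum $0$. Put
\[
a(t)=[\hf+t],\qquad b(t)=[\hf-t],\qquad g(t)=[1-t]/[t].
\]
For any $h$ define $\kappa_h$ by
\begin{equation}\label{half}
h=2\kappa_h+\beta-v+\hf,\qquad\beta=\beta_1+\beta_2+\beta_3.
\end{equation}
The constants $\lambda$ and $\kappa$ are tied by $\kappa=\kappa_\lambda$. Throughout, we assume
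that $\lambda+\mathbb Z$ and $\kappa+\mathbb Z$ avoid $\Lambda$, and that $a(2v)b(2v)\ne0$.

\subsection{Weights}
A bulk cell with \emph{label} $t$ has the following weight $w(t)$.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
\text{entry}&0\ (\text{kind }a)&0\ (\text{kind }b)&1&-1\\ \hline
\text{corners}&\cell{h\mp1}{h}{h}{h\pm1}&\cell{h}{h\pm1}{h\mp1}{h}&\cell{h}{h+1}{h+1}{h}&
\cell{h+1}{h}{h}{h+1}\\
w(t)&\dfrac{a(t)}{[h]}&\dfrac{b(t)}{[h]}&\dfrac{[h+\frac12-t]}{[h][h+1]}&
\dfrac{[h+\frac12+t]}{[h][h+1]}
\end{array}
\]
In each case
\begin{equation}\label{wtype}
w\text{ has type }\bigl(1,\tfrac14(\mathrm{NE}^2+\mathrm{SW}^2-\mathrm{NW}^2-\mathrm{SE}^2)\bigr).
\end{equation}
The weight is invariant under the two diagonal reflections of the cell. A left--right reflection
replaces $t$ by $-t$, and negating all heights changes its sign.

For the left boundary, write $\bar u=-\frac12-u$ and $\chi(u)=\varphi(u)[1+u-v]$. Given a middle
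height $h$, let $H=\kappa_{h+1}$ and
\begin{equation}\label{f}
f^0_h(u)=\chi(u)\frac{[H+\bar u-v]}{[H+u-v]},\qquad
f_h(u)=f^0_h(u)-\varphi(v-H)\,\frac{a(2u)[H-1][H+\beta+\bar u]}{[h][H+u-v]}.
\end{equation}
By \eqref{half}, both terms of $f_h$ have type $(4,h-1)$ and their residues at $u=v-H$ cancel. So
$f_h$ is entire. Define $C_h$ by
\[
f_h(u)f_h(\bar u)-\chi(u)\chi(\bar u)=C_h\,a(2u)^2.
\]
In terms of $x=u+\frac14$ we have $a(2u)=[2x]$, and $u\mapsto\bar u$ becomes $x\mapsto-x$. Since
$f_h^0(u)f_h^0(\bar u)=\chi(u)\chi(\bar u)$, the left-hand side vanishes when $x$ is a half-period.
Thus $C_h$ is an even elliptic function of $x$ with at most simple poles at the half-periods, and
so it is a constant. If $\varphi(v-H)=0$, then $f_h=f_h^0$ and $C_h=0$.

The weights of a left boundary cell with middle height $h$ and parameter $u$ are the entries of
\[
L_h(u)=\begin{pmatrix}f_h(u)&[h+1]\,a(2u)\\ C_h\,a(2u)/[h+1]&f_h(\bar u)\end{pmatrix}.
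\]
Rows are indexed by the upper height and columns by the lower height, in the order $h-1,h+1$. By
construction,
\begin{equation}\label{Lunit}
L_h(u)L_h(\bar u)=\chi(u)\chi(\bar u)\operatorname{Id}.
\end{equation}
The bottom edge has a parameter $c$, and its weights are
\[
B(h,h+1;c)=\frac{[\kappa_h+\frac12-v-c]}{[\kappa_h][\kappa_h+1]},\qquad
B(h,h-1;c)=\frac{\varphi(v-\kappa_h)[\kappa_h+\beta+c]}{[h][h-1][\kappa_h]}.
\]

The \emph{mirror operation} reflects a configuration from left to right, and negates all heights,
all spectral parameters, $v$ and the $\beta_i$. It changes the signs of $w$, $[h]$ and
$\varphi(u)$. It also changes the sign of $B$, since the new value of $\kappa_{1-h}$ is
$-\kappa_h$. We define the weight of a right boundary cell to be minus the weight of its mirror
image. Thus an outgoing right cell with middle height $h$ has weight $[h-1]\,b(2u)$. Up to a term
with the factor $\varphi(v-\kappa_h)$, a right cell with entry $1$ has weight
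\begin{equation}\label{fright}
\varphi(u)[1-u+v]\frac{[\kappa_h+\frac12-u-v]}{[\kappa_h+u-v]},
\end{equation}
and for the entry $-1$ one replaces $u$ by $\frac12-u$.

\subsection{Local equations}
A \emph{path} is a sequence of heights $(h_0,h_1,\dots)$ with steps $\pm1$. Operators on paths are
matrices whose rows are indexed by the old path, so that products are read from left to right. The
operator $R_i(s)$ changes only $h_i$. It is the scalar $[1-s]$ if $h_{i-1}\ne h_{i+1}$. If
$h_{i-1}=h_{i+1}=h$, it acts on $h_i\in\{h-1,h+1\}$ by
\[
\frac1{[h]}\begin{pmatrix}[h-s]&[s][h+1]\\ {}[s][h-1]&[h+s]\end{pmatrix}.
\]
A cell can be read as such an operator along either diagonal, the other two corners being the
neighbouring heights:
\begin{equation}\label{channels}
[\mathrm{SE}]\,w(t)=R(\hf+t)_{\mathrm{NW},\mathrm{SE}},\qquad
[\mathrm{NE}]\,w(t)=R(\hf-t)_{\mathrm{SW},\mathrm{NE}}.
\end{equation}
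Up to conjugation by a diagonal matrix, these are the face operators of Baxter's solid-on-solid
model. They satisfy $R_i(0)=\operatorname{Id}$, the Yang--Baxter equation and the inversion relation
\cite{Bax73,BPO}:
\begin{gather}
R_i(s)R_{i+1}(s+s')R_i(s')=R_{i+1}(s')R_i(s+s')R_{i+1}(s),\label{ybe}\\
R_i(s)R_i(-s)=[1-s][1+s]\operatorname{Id}.\label{Runit}
\end{gather}

Non-diagonal elliptic solutions of the reflection equation have been known for a long time, see
\cite{BP,KH}. The following criterion gives the ones we need.

\begin{lem}[Reflection equation]\label{re}
Suppose that $H+\mathbb Z$ avoids $\Lambda$. Let $K(x)$ act on paths $(h_0,h_1,H)$ by changing
$h_0$, through the matrix
$\left(\cell{F_h(x)}{\alpha_h[2x]}{\alpha'_h[2x]}{F_h(-x)}\right)$ when $h_1=h$, where
$\alpha_h,\alpha'_h$ are constants. Assume that $F_h$ is entire of type $(4,h)$, that $K(x)K(-x)$
is a scalar matrix, and that $F_{H+1}(\omega/2)=e^{-\eta}F_{H-1}(\omega/2)$ for all
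$\omega\in\Lambda$. Then, with $R=R_1$,
\begin{equation}\label{reflection}
R(x-y)K(x)R(x+y)K(y)=K(y)R(x+y)K(x)R(x-y).
\end{equation}
\end{lem}

\begin{proof}
Let primes denote new heights. The entries of $R$ have type
$(1,\frac12-\frac14(h_1^2+h_1'^2-h_0^2-H^2))$, and those of $K$ have type
$(4,\frac12-\frac14(h_0^2+h_0'^2-2h_1^2))$. When these are added, the intermediate heights cancel.
So, as functions of $x$, corresponding entries of the two sides have the same type $(6,\nu)$, with
\[
\nu=\tfrac32-\tfrac14(h_1^2+h_1'^2-2H^2)\in\{1,1+H,1-H\}.
\]
As $\nu\notin\Lambda$, it suffices by \eqref{liouville} to check the equation, for generic $y$, at
$x=\pm y$ and at the half-periods. The cases $x=\pm y$ follow from $R(0)=\operatorname{Id}$ and the
assumption on $K(x)K(-x)$.

Order the pairs $(h_0,h_1)$ as $(H-2,H-1)$, $(H,H-1)$, $(H,H+1)$, $(H+2,H+1)$. Then $K(\omega/2)$
is a multiple of $G=\diag(1,e^{\eta(H-1)},e^{-\eta},e^{\eta H})$. The types of the entries of $R$
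give
\[
GR(s+\omega)=R(s)G',\qquad R(s+\omega)G=G'R(s),
\]
where $G'=\varepsilon e^{\eta(s+\omega/2-1)}\diag(1,1,e^{\eta H},e^{\eta H})$ commutes with $K(y)$.
For $x=\omega/2$ and $s=y-\omega/2$, the equation therefore reduces to
$R(-s)R(s)G'K(y)=K(y)G'R(s)R(-s)$, which holds by \eqref{Runit}.
\end{proof}

From now on $K(x)$ denotes the operator with blocks $L_h(x-\frac14)$. It satisfies the assumptions
of the lemma, by \eqref{Lunit} and because
$f_h(u)=\varepsilon\chi(u)e^{-\eta(\kappa_{h+1}-v-1/4)}$ at $u=\frac\omega2-\frac14$.

The lemma also applies with $\alpha_h=\alpha_h'=0$ and
$F_{H\pm1}(x)=[\xi+x][H+\xi-x][\zeta\pm x][\zeta+1\mp x]$. After removing a common factor, this
gives the diagonal solution of \cite{BPO}, in which $h_0=H$ is fixed and the weight is
\begin{equation}\label{diagonal}
[\xi\pm x][H+\xi\mp x]\qquad\text{for }h_1=H\pm1.
\end{equation}

\begin{lem}\label{bottom}
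For $d=h\pm1$ we have $\sum_{d'}L_h(u)_{d,d'}\,B(d',h;\bar u)=\chi(u)B(d,h;u)$.
\end{lem}

\begin{proof}
Let $\Delta(u)$ be the column vector of the two differences. Its first component vanishes by
\eqref{f}. By \eqref{Lunit}, $L_h(\bar u)\Delta(u)=-\chi(u)\Delta(\bar u)$. The first row of this
equation shows that the second component vanishes too.
\end{proof}

We use the local equations in two ways.

\emph{Reduced words.} Attach \emph{rapidities} to the steps of a path. Represent the interchange of
the rapidities $y,z$ in positions $i,i+1$ by $R_i(z-y)$, and the negation of the first rapidity $y$
by $K(y)$. Equations \eqref{ybe} and \eqref{reflection} are then the braid relations of type $B$,
so all reduced words for a signed permutation give the same operator. Put $x_i=u_i+\frac14$. The
operator taking $(x_1,\dots,x_m)$ to $(-x_m,\dots,-x_1)$ is
\[
\cK(x_1,\dots,x_m)=\prod_{j=1}^m\bigl(R_{j-1}(x_1+x_j)\cdots R_1(x_{j-1}+x_j)K(x_j)\bigr).
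\]

\emph{Moving a crossing.} Attach $R(s)$ to one end of two adjacent rows or columns, where $s$ is
the difference of their rapidities. It can be moved along them, interchanging their parameters. It
passes a transversal line by \eqref{ybe}, and two adjacent boundary cells by \eqref{reflection} or
a reflected form of it. The argument $s$ never changes. At an end where the three heights are
monotone, the crossing is the scalar $[1-s]$.

\subsection{The partition functions}
In a triangular configuration, row $i$ has parameter $u_i$, and the columns have parameters
$u_1,\dots,u_n,c,u_n,\dots,u_1$. The label of a bulk cell is the sum of the parameters of its row
and column. The weight $\W$ is the product of the weights of all bulk cells, of all boundary cells
and of the bottom edge, times $[h_{ij}]$ for each interior point. Let $Z_n(u_1,\dots,u_n;c)$ be the
sum of $\W$ over all triangular configurations. By \eqref{channels}, for $m\le n$ the cells and
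interior points with $j\le m$ together contribute the entry of $\cK(x_1,\dots,x_m)$ from
$(\lambda,\dots,\lambda+m)$ to $(h_{mm},\dots,h_{0m})$.

In a square configuration, the rows have parameters $u_1,\dots,u_n,v$ and the columns have
parameters $u_1,\dots,u_n,c$. Labels are defined as before, and
\[
\W=\frac1{[\kappa]}\prod_{\text{cells}}[\mathrm{SE}]\,w
=\prod_{j=1}^n[\kappa+j]^2\prod_{i,j=1}^n[h_{ij}]\prod_{\text{cells}}w.
\]
The sum of these weights is $Y_n(u_1,\dots,u_n;c)$.

Moving a crossing shows that $Z_n$ is symmetric in $u_1,\dots,u_n$, and that $Y_n$ does not depend
on the order of the rows or of the columns. The mirror operation replaces $\lambda$ by $-\lambda-N$
and $\kappa$ by $-\kappa-n-1$, which is consistent with \eqref{half}. It multiplies the weight of a
triangular configuration by $(-1)^{n+1}$, that of a square configuration by $-1$, and
$\prod_i\varphi(u_i)$ by $(-1)^n$. It also interchanges the two conditions in \eqref{hyp}.

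\section{Characterization through evaluations in $c$}\label{char}

\begin{lem}\label{eval}
Let $n\ge1$, $c=\frac12-u_n$ and $\Omega=a(v+c)\,a(2u_n)\prod_{i<n}a(u_i+u_n)a(u_i+c)$. Then
\[
Z_n=\varphi(u_n)\,\Omega\,Z_{n-1}(u_1,\dots,u_{n-1};u_n),\qquad
Y_n=\Omega\,Y_{n-1}(u_1,\dots,u_{n-1};u_n),
\]
where on the right-hand sides $(\lambda,\kappa)$ is replaced by $(\lambda+2,\kappa+1)$.
\end{lem}

\begin{proof}
The second equation is Korepin's recursion \cite{Kor,Ros09}. Move row $u_n$ to the top. The top
right cell has label $\frac12$, and $b(\frac12)=0$, so its entry is $1$. The other cells in its row
and column are zeros of kind $a$. Together, this row and column contribute
$\Omega\,[\kappa]/[\kappa+1]$.

In the triangle, the lowest bulk cell has label $\frac12$. It forces $h_{nn}=h_{n-1,n+1}$ and then
has weight $1/[h_{nn}]$, whatever the value of $h_{n,n+1}$. Sum over that value. By the mirror
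image of Lemma~\ref{bottom}, the last right boundary cell and the bottom edge give
\[
\varphi(u_n)\,a(v+c)\,B(h_{n-1,n+1},h_{n-1,n+2};u_n).
\]
Read the other cells of the central column by the second formula in \eqref{channels}. The cells and
interior points with $j\le n+1$ then contribute $1/[\lambda+n+1]$ times the entry of
\[
\cK(x_1,\dots,x_n)\,R_1(x_n-x_{n-1})\cdots R_{n-1}(x_n-x_1)
\]
from $(\lambda,\dots,\lambda+n)$ to $(h_{n-1,n+1},\dots,h_{0,n+1},h_{0n})$. This is a reduced word
taking $(x_1,\dots,x_n)$ to $(-x_{n-1},\dots,-x_1,-x_n)$. Another such word is
\begin{multline*}
R_{n-1}(x_n-x_{n-1})\cdots R_1(x_n-x_1)\\
\times K(x_n)R_1(x_1+x_n)\cdots R_{n-1}(x_{n-1}+x_n)\times\cK(x_1,\dots,x_{n-1}).
\end{multline*}
Its first $n-1$ factors act on the initial path as the scalars $a(u_i+c)$. The penultimate height
has to rise from $\lambda+n-1$ to $\lambda+n+1$, and the final operator $\cK$ does not change it.
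Hence each of the $n$ middle factors must raise its height by $2$. Together they contribute
$[\lambda+n+1]\,a(2u_n)\prod_{i<n}a(u_i+u_n)$. The final operator now acts on
$(\lambda+2,\dots,\lambda+n+1)$, and so forms the left half of the smaller triangle, whose central
column is the old column $n+2$.
\end{proof}

\begin{theo}\label{full}
For all $n\ge0$ we have $Z_n(u_1,\dots,u_n;c)=\prod_{i=1}^n\varphi(u_i)\cdot Y_n(u_1,\dots,u_n;c)$.
\end{theo}

\begin{proof}
For $n=0$ both sides are $B(\lambda,\lambda+1;c)$. Let $n\ge1$, and let the $u_i$ be generic. By
\eqref{half}, $B(d,d';c)$ has type $(1,\frac14(d'^2-d^2)-\frac12(\beta+v))$ in $c$. The types
\eqref{wtype} telescope along a column. It follows that both sides are entire functions of $c$ of
type
\[
\bigl(n+1,\ \kappa+\tfrac{n+1}2-v-u_1-\dots-u_n\bigr).
\]
By Lemma~\ref{eval}, induction and symmetry, they agree at $c=\frac12-u_i$ for all $i$. By the
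mirror operation, they also agree at $c=-\frac12-u_1$. Now apply \eqref{liouville} to their
difference.
\end{proof}

\section{Prescribed zeros: Proof of Theorem~\ref{elliptic}}\label{zeros}

\subsection{The restricted partition functions}
Let $k+l\le n$. Define $Z_n^{k,l}$ by restricting $Z_n$ to the configurations whose first $k$ and
last $l$ columns are zero.

On the square we need a small deformation. The \emph{left staircase} consists of the cells
$(i,k+1-i)$ with $i\le k$, and the \emph{right staircase} of the cells $(i,n+1-l+i)$ with $i\le l$.
Assume that $u_{\max(k,l)+i}=u_i$ for $1\le i\le\min(k,l)$. The column parameters can then be
arranged so that each staircase cell has the same row and column parameter. The order of the other
columns will not matter, again by moving a crossing.

Let $Y_n^{k,l}$ be the sum over the square configurations that have only zeros above the two
staircases, with the following change of weights. If a left staircase cell with parameter $u$ has
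entry $1$, then its weight $w$ is replaced by the weight for the entry $0$ times
\[
\vartheta(u)=\frac{[u-v][H+\frac12-u-v]}{[\frac12-u-v][H+u-v]},\qquad H=\kappa+k.
\]
On the right staircase we use the mirror image of this rule. Since $\vartheta$ is the ratio of the
two weights \eqref{diagonal} for $x=\frac14-u$ and $\xi=\frac14-v$, both staircases are boundaries
that satisfy the reflection equation.

\begin{theo}\label{cut}
If \eqref{hyp} holds, then $Z_n^{k,l}=\prod_{i=1}^n\varphi(u_i)\cdot Y_n^{k,l}$.
\end{theo}

As $\vartheta(v)=0$, Theorem~\ref{elliptic} is the case $u_1=\dots=u_n=c=v$. To prove
Theorem~\ref{cut}, we expand each side as a sum over subsets, and then show that the two expansions
are inverse to each other.

\subsection{An expansion lemma}
Fix $r+s$ generic rapidities, and consider the paths with given end heights that have $r$ up steps
and $s$ down steps. Let $\wedge$ be the highest of these paths and $\vee$ the lowest. By
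\eqref{ybe} and \eqref{Runit}, the normalized operators $R_i(z)/[1-z]$ define, for any two orderings
$\sigma,\tau$ of the rapidities, a \emph{transport} $\cT_{\sigma,\tau}$, and
$\cT_{\sigma,\tau}\cT_{\tau,\tau'}=\cT_{\sigma,\tau'}$. The next lemma is a form of the $F$-basis of
Maillet and Sanchez de Santos \cite{MS}; see \cite{Alb} for the solid-on-solid model.

\begin{lem}\label{local}
Let $h$ be the smallest height on $\vee$, and let
$\Gamma=\prod_{i=1}^r\prod_{j=1}^s[h+i+j]/[h+i+j-1]$. For every row vector $\Psi$, column vector
$\Phi$ and ordering $\sigma$,
\[
\Psi\Phi=\frac1\Gamma\sum_{P,Q}(\Psi\cT_{\sigma,PQ})_\wedge\,(\cT_{QP,\sigma}\Phi)_\vee
\prod_{y\in P,\ z\in Q}g(y-z).
\]
Here $(P,Q)$ runs over the partitions of the rapidities with $|P|=r$, and $PQ$ denotes any ordering
that lists $P$ first.
\end{lem}

\begin{proof}
The orders within $P$ and $Q$ do not matter, since a normalized operator is the identity on a
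monotone piece of a path. Consider $(\cT_{QP,P'Q'})_{\vee,\wedge}$, and choose the two orderings as
\[
(Q\cap P',\,Q\cap Q',\,P\cap P',\,P\cap Q')\quad\text{and}\quad
(Q\cap P',\,P\cap P',\,Q\cap Q',\,P\cap Q').
\]
They differ by $|P\cap P'|\,|Q\cap Q'|$ adjacent transpositions. Each of these raises the sum of
the heights by at most $2$, and a total rise of $2rs$ is needed. So the entry vanishes unless
$P=P'$. In that case every transposition raises a height, and the entry is $\Gamma/\prod g(y-z)$.

There are as many sets $P$ as paths. Hence the $\vee$-rows of the $\cT_{QP,\sigma}$ and the
$\wedge$-columns of the $\cT_{\sigma,PQ}$ are dual bases, up to these factors.
\end{proof}

\subsection{Expansions of the two sides}
In this subsection $k\ge1$, either $l=0$ or $l\ge k$, and $u_1,\dots,u_k$ are generic. If $l=0$, an
index of the form $l-r$ is to be read as $0$. Write
\[
a_{ij}=a(u_i+u_j)=[x_i+x_j],\qquad b_{ij}=b(u_i+u_j)=[1-x_i-x_j].
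\]
For $J\subseteq\{1,\dots,k\}$ put
\[
\Pi(J)=\prod_{j\in J}\Bigl(b_{jj}\,b(u_j+c)\prod_{m=k+1}^nb_{jm}^2\Bigr)
\prod_{\substack{i<j\le k\\ \{i,j\}\cap J\ne\emptyset}}a_{ij}b_{ij}.
\]
A subscript $\setminus J$ indicates a partition function with $n-|J|$ in place of $n$, with the
parameters $u_j$, $j\in J$, omitted, and with the same $\lambda$ and $\kappa$.

Let $D_d(x_1,\dots,x_r)$ be the diagonal entry of $\cK(x_1,\dots,x_r)$ at the path
$(d,d+1,\dots,d+r)$, divided by $\prod_{i<j}[x_i+x_j]$. Moving a crossing shows that it is a
symmetric function.

\begin{lem}\label{triexp}
We have
\[
Z_n^{0,l}=\sum_{S\sqcup J=\{1,\dots,k\}}\Pi(J)\,D_{\lambda+2|S|}(x_J)
\prod_{m\in S,\ j\in J}g(x_m-x_j)\cdot Z^{|S|,\,l-|J|}_{\setminus J}.
\]
\end{lem}

\begin{proof}
Cut the triangle along the path $(h_{kk},\dots,h_{0k})$, whose rapidities are $(-x_k,\dots,-x_1)$.
Fix $h_{kk}=\lambda+2s$, and put $r=k-s$. These configurations contribute $\Psi\Phi$, where $\Psi$
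comes from $\cK(x_1,\dots,x_k)$ and $\Phi$ from the rest of the triangle. Moving a crossing shows
that transporting $\Psi$ or $\Phi$ just permutes $u_1,\dots,u_k$. (If $l\ge k$, the crossing in
$\Phi$ stops at the last $l$ columns, whose weight is symmetric in $u_1,\dots,u_l$.) Apply
Lemma~\ref{local} with $P=\{-x_j:j\in J\}$.

In the $\wedge$-component of $\Psi$, the rows of $S$ are on top and $h_{sk}=\lambda+s+k$. This
forces $h_{ij}=\lambda+i+j$ for $i\le s$, $j\le k$. The first $s$ columns are therefore zero. The
rectangle $i\le s<j\le k$ contributes $\Gamma\prod_{m\in S,\,j\in J}a_{mj}$, and the triangle below
it contributes $D_{\lambda+2s}(x_J)\prod_{i<j\text{ in }J}a_{ij}$.

In the $\vee$-component of $\Phi$, the rows of $J$ are on top and $h_{rk}=\lambda+k-r$. This forces
$h_{ij}=\lambda+j-i$ for $i\le r$, $j\ge k$. These rows consist of zeros of kind $b$ and of
outgoing cells. Their height factors cancel, and they supply exactly the factors $b$ in $\Pi(J)$.
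The rest of $\Phi$, together with the $s$ zero columns of $\Psi$, is $Z^{s,l-r}_{\setminus J}$.
\end{proof}

\begin{lem}\label{sqexp}
We have
\begin{multline*}
Y_n^{k,l}=\sum_{S\sqcup I=\{1,\dots,k\}}\Pi(I)\prod_{i\in I}\frac{-f^0_{\lambda+2k-1}(u_i)}{\varphi(u_i)}
\prod_{i<j\text{ in }I}g(-x_i-x_j)\\
\times\prod_{m\in S,\ i\in I}g(x_m-x_i)\cdot Y^{0,\,l-|I|}_{\setminus I}.
\end{multline*}
\end{lem}

\begin{proof}
Let $H=\kappa+k$. We apply Lemma~\ref{local} to the paths of length $2k$ from $H$ to $H$, with
rapidities $\pm x_1,\dots,\pm x_k$.

\emph{The column vector.} An ordering $\sigma$ of the rapidities determines a lattice path from the
point $(k,0)$ to the point $(0,k)$, together with an arrangement of the first $k$ rows and of the
first $k$ columns. Namely, $x_i$ is an east step across a column with parameter $u_i$, and $-x_i$
is a north step across a row with parameter $u_i$. The columns of the right staircase are
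rearranged together with their rows.

For prescribed heights on this lattice path, take the partition function of the cells south-east of
it, each weighted by $[\mathrm{SE}]\,w$. Multiply it by $1/[\kappa]$, and by $b(t)$ for each cell
north-west of the path, where $t$ is the label of the cell. This defines a vector $\Phi_\sigma$, and
\[
\cT_{\tau,\sigma}\Phi_\sigma=\Phi_\tau.
\]
Indeed, for the interchange of a north step and an east step this is \eqref{channels}. For two east
steps we move the crossing down to the bottom. For two north steps we move it to the right. If
$l\ge k$, it is reflected in the right staircase and continues to the bottom, while the cells above
that staircase have a symmetric weight.

\emph{The row vector.} For $x=u+\frac14$, let $\psi(x)$ be the vector on the paths $(H,H\pm1,H)$
with components
\[
\psi_+=[2x]\frac{[H+1]}{[H]},\qquad\psi_-=\vartheta(u)\,[2x]\frac{[H-1]}{[H]}.
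\]
Put $\sigma=(x_k,-x_k,\dots,x_1,-x_1)$ and $\Psi=\psi(x_k)\otimes\dots\otimes\psi(x_1)$. Then
\begin{equation}\label{start}
Y_n^{k,l}=\prod_{\substack{i,j\ge1\\i+j\le k}}\frac{[\kappa+i+j]}{[\kappa+i+j-1]}\cdot
\frac{\prod_{i<j\le k}a_{ij}}{\prod_{i\le j\le k}b_{ij}}\cdot\Psi\Phi_\sigma.
\end{equation}
By \eqref{channels}, the reflection equation for the left staircase can be written as
\[
(\psi(x)\otimes\psi(y))R_2(x+y)R_1(y-x)=(\psi(y)\otimes\psi(x))R_2(x+y)R_3(y-x).
\]
Hence a transport that permutes the pairs $(x_i,-x_i)$ just permutes the factors of $\Psi$.

Suppose that $P$ contains both $x_i$ and $-x_i$. We may move this pair to the front and then leave
it there. The height after two steps stays equal to $H$, so $(\Psi\cT_{\sigma,PQ})_\wedge=0$. Thus
only the sets $P=\{y_1,\dots,y_k\}$ with $y_i=\pm x_i$ contribute. Let $I$ be the set of indices
with the minus sign.

\emph{The $\wedge$-component.} First interchange the two members of each pair with $i\in I$. This
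multiplies the component $\psi_+$ by
\begin{equation}\label{flip}
\frac{[H-2x]-\vartheta(u)[2x][H-1]}{[H][1+2x]}
=\frac{f^0_{\lambda+2k-1}(u)\,[1-2x]}{\varphi(u)\,b(u+v)\,[1+2x]},\qquad u=u_i.
\end{equation}
After clearing denominators, this equality reads
\begin{multline*}
[H-2x]\,b(u+v)[H+u-v]-[2x][H-1][u-v][H+\hf-u-v]\\=[H][1-2x][1+u-v][H-\hf-u-v].
\end{multline*}
It follows from \eqref{liouville}: all terms have type $(2,H+\frac12)$ in $v$, and it holds at
$v=u$ and at $v=\frac12-u$.

A further $\binom k2$ transpositions lead to the ordering $PQ$. To reach $\wedge$, all pairs must
start in their $+$ component, and each transposition must raise a height. This gives
$\prod_{i<j}g(y_i+y_j)^{-1}$ times height factors. These height factors, together with those in the
$\psi_+$ and in \eqref{start}, multiply to $\Gamma$.

\emph{The $\vee$-component.} Let $r=|I|$, and order $QP$ as $(x_I,-x_S,x_S,-x_I)$. The lattice path
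then passes through $(r,r)$, where $\vee$ has height $\kappa$. This forces the cells of the first
$r$ rows and columns that lie south-east of the path to be zeros of kind $b$. Hence
$(\Phi_{QP})_\vee$ is $Y^{0,l-r}_{\setminus I}$ times the product of $b(t)$ over all cells of the
first $r$ rows and columns.

Finally, the product in Lemma~\ref{local} is $\prod_ig(2y_i)\prod_{i<j}g(y_i+y_j)^2$. Collect all
factors other than $(\Phi_{QP})_\vee$. An index in $S$ gives $1$, and an index $i\in I$ gives
$-f^0_{\lambda+2k-1}(u_i)/(\varphi(u_i)\,b(u_i+v))$ by \eqref{flip}. A pair $i<j$ gives
$g(y_i+y_j)\,a_{ij}/b_{ij}$, which is $1$ if $i,j\in S$. Multiplying by $(\Phi_{QP})_\vee$ gives the
stated summand.
\end{proof}

\subsection{The two expansions are inverse}
The following sum is related to the sums over sign changes in \cite{Rai}, and to the subset
expansions of triangular six-vertex partition functions in \cite{GGMW}.

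\begin{lem}\label{cancel}
Let $r\ge1$, $d\in\lambda+2\mathbb Z$ and $h=d+2r-1$. If $C_h=0$, then
\[
\sum_{I\sqcup J=\{1,\dots,r\}}D_d(x_J)\prod_{i\in I}\bigl(-f_h(u_i)\bigr)
\prod_{i<i'\text{ in }I}g(-x_i-x_{i'})\prod_{i\in I,\ j\in J}g(x_j-x_i)=0.
\]
\end{lem}

\begin{proof}
We need three properties of $D_d(x_1,\dots,x_m)$. View it as a sum over triangles with top heights
$h_{0j}=d+j$ and right heights $h_{im}=d+m-i$. The variable $x_1$ occurs only in the first row.
\begin{enumerate}
\item It has type $(4,d+m)$ in $x_1$. This follows by adding along the first row the types listed
in the proof of Lemma~\ref{re}.
\item If $x_1$ is a half-period, it equals
$f_{d+1}(u_1)\prod_{j\ge2}g(x_1+x_j)\,D_d(x_2,\dots,x_m)$. Indeed, $K(x_1)$ is then diagonal, so
$h_{11}=d$, and the rest of the first row consists of zeros of kind $b$.
\item At $x_2=-x_1$, its product with $[x_1+x_2]$ equals
\[
\chi(u_1)\chi(\bar u_1)\prod_{j\ge3}g(x_j+x_1)g(x_j-x_1)\,D_d(x_3,\dots,x_m).
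\]
Indeed, $K(x_1)R_1(0)K(-x_1)$ is the scalar in \eqref{Lunit}. So $h_{22}=d$, and the rest of the
first two rows consists of zeros of kind $b$.
\end{enumerate}

Regard the sum as a function of $x_1$, the other variables being generic. Since $g$ has type
$(0,1)$, property (1) shows that every term has type $(4,d+r)$. The only possible poles are simple
ones at $x_1\equiv\pm x_j$. Those at $x_1=x_j$ are absent because the sum is symmetric.

At $x_1=-x_2$, only the terms with $1,2\in J$ or $1,2\in I$ are singular. By (3), their residues
cancel in pairs, because $[z]\,g(-z)=-1$ at $z=0$ and because $C_h=0$ means
$f_h(u_1)f_h(\bar u_1)=\chi(u_1)\chi(\bar u_1)$. So the sum is entire.

At $x_1=\omega/2$, pair each term having $1\in J$ with the term obtained by moving $1$ to $I$. They
cancel by (2), since $g(z+\omega/2)=e^{-\eta}g(z-\omega/2)$ and
$f_h(u_1)=e^{-(r-1)\eta}f_{d+1}(u_1)$. Thus the sum vanishes at the four half-periods. As
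$d+r\notin\Lambda$, it is zero by \eqref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
Let $k\ge1$, and let $l=0$ or $l\ge k$. Suppose that the theorem is known for the functions
$Y^{0,l-|I|}_{\setminus I}$ in Lemma~\ref{sqexp}. They inherit the hypothesis \eqref{hyp}, because
its second part depends only on $n-l$.

Multiply Lemma~\ref{sqexp} by $\prod_i\varphi(u_i)$. This turns these functions into
$Z^{0,l-|I|}_{\setminus I}$, which we expand by Lemma~\ref{triexp} with respect to the indices in
$\{1,\dots,k\}\setminus I$. The two factors $\Pi$ combine to $\Pi(I\cup J)$. Grouping the terms
according to $U=I\cup J$, we obtain
\[
\prod_{i=1}^n\varphi(u_i)\cdot Y_n^{k,l}=\sum_{S\sqcup U=\{1,\dots,k\}}\Sigma(U)\,\Pi(U)
\prod_{m\in S,\ j\in U}g(x_m-x_j)\cdot Z_{\setminus U}^{|S|,\,l-|U|}.
\]
For $h=\lambda+2k-1$, the first part of \eqref{hyp} gives $f_h^0=f_h$ and $C_h=0$. Therefore
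$\Sigma(U)$ is the sum of Lemma~\ref{cancel} in the variables $x_U$, with $d=\lambda+2|S|$. Only
$U=\emptyset$ survives, and it contributes $Z_n^{k,l}$.

By Theorem~\ref{full}, this proves the case $l=0$. The mirror operation gives the case $k=0$. The
argument above then gives the case $k\le l$, and the mirror operation gives the remaining case.
\end{proof}

\section{Specializations: Proofs of Theorem~\ref{colour} and Corollary~\ref{trig}}\label{special}

It is enough to compare the ASMs and the ASTs of order $n+1$ with $T_L\ge k$ and $T_R\ge l$. If
$k+l>n$, there are none: the first row of the ASM would vanish, and the AST would have fewer than
$n+1$ non-zero columns. So we may use Theorem~\ref{elliptic}. All bulk labels are $t=2v$.

To fix constants, let $A_0$ be the identity matrix, and let $D_0$ be the extreme configuration
$h_{ij}=\lambda+j-i$. Then
\begin{align*}
\W(A_0)&=\frac{b(t)^{n(n+1)}}{[\kappa]}\Bigl(\frac{[\kappa+\frac12-t]}{[\kappa+1]}\Bigr)^{n+1},\\
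\W(D_0)&=b(t)^{n(n+1)}f_{\lambda+1}(v)^n\,B(\lambda,\lambda+1;v),
\end{align*}
and so
\begin{equation}\label{norm}
\frac{\W(D_0)}{\varphi(v)^n\W(A_0)}=\Bigl(\frac{f_{\lambda+1}(v)}{f^0_{\lambda+1}(v)}\Bigr)^n.
\end{equation}

\subsection{Proof of Theorem~\ref{colour}}
Take $\gamma=2\pi/3$, so that $[x+\frac32]=-[x]$ and $[\frac12]=1$. Take also
\[
v=0,\qquad(\beta_1,\beta_2,\beta_3)=(-\kappa-1,-\kappa,-\kappa+1),\qquad\text{so that}\qquad
\lambda=\hf-\kappa.
\]
Then $\varphi$ vanishes on $-\kappa+\mathbb Z$. Hence incoming cells and bottom edges $(h,h-1)$
have weight $0$, and only extreme configurations contribute.

For integers $j$ we have $[\lambda+j]=[\kappa+1-j]$. Consequently, \emph{in both models a point of
colour $i$ and height $h$ has $[h]=[\kappa+i]$}. Moreover $[\kappa_h+j]=[h+1-j]$ for
$h\in\lambda+2\mathbb Z$. The product $\Theta=[h-1][h][h+1]$ is the same for all heights, and
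$\varphi(0)=\Theta=-\varphi(\pm\frac12)$. For example, \eqref{f} becomes
\[
f_h(0)=-\Theta\,[h+1]/[h-1],\qquad f_h(-\hf)=\Theta\,[h-1]/[h+1].
\]

For a cell or the bottom edge, let $\pi$ be the product of $[h]$ over its four, three or two
points. Substituting in the definitions, and using \eqref{fright} on the right boundary, we find
the following weights, where $d$ is the lower height.
\[
\begin{array}{cc|ccc|c}
\text{bulk }0&\text{bulk }\pm1&\text{boundary }1&\text{boundary }-1&\text{outgoing}&\text{bottom}\\
\hline
\Theta/\pi&-\Theta/\pi&-\Theta^2/\pi&\Theta^2/\pi&\Theta[d]/\pi&-\Theta/\pi^2
\end{array}
\]
For bulk cells this is the three-colour specialization used in \cite{Ros11}.

There is one minus sign for each non-zero entry of the AST, so the total sign is $(-1)^{n+1}$. The
power of $\Theta$ is constant, since there are always $n$ outgoing cells.

Let the bottom edge be $(d,d+1)$. Set aside one of its two factors $1/\pi$, and the extra factor of
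each outgoing cell. Their product is
\[
\frac{[\lambda+2][\lambda+4]\cdots[d]\ \cdot\ [d+1][d+3]\cdots[\lambda+N-2]}{[d][d+1]}.
\]
Replacing $d$ by $d+2$ multiplies it by $[d]/[d+3]=1$, so it is constant. In what remains, each
point below the top row has the factor $[h]^{-3}$. Indeed, an interior point has its own weight and
lies in four cells, while any other point lies in three cells, or in two cells and the bottom edge.

It follows that the weight of an AST is a constant times
$\prod_{i=0}^2[\kappa+i]^{-3\col_i}$. The same holds for ASMs, by the bulk weights alone.

Next, $A_0$ and $D_0$ have the same colour counts. For $1\le m\le n+1$, the row of $D_0$ with $2m$
points has the colours $1,0,-1,\dots,2-2m$. The coloured points of $A_0$ with $\min(i,j)=n+1-m$
have the colours $0,1,\dots,m$ and $1,\dots,m-1$. These multisets agree modulo $3$ for $m=1$, and
passing from $m$ to $m+1$ adds $m$ and $m+1$ to both. Since \eqref{norm} equals $1$, the constants
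in Theorem~\ref{elliptic} cancel. Therefore
\[
\sum_{\substack{A\in\AST(n+1)\\T_L\ge k,\ T_R\ge l}}t_0^{\col_0}t_1^{\col_1}t_2^{\col_2}
=\sum_{\substack{A\in\ASM(n+1)\\T_L\ge k,\ T_R\ge l}}t_0^{\col_0}t_1^{\col_1}t_2^{\col_2}
\qquad\text{for }t_i=[\kappa+i]^{-3}.
\]

Both sides are homogeneous of the same degree, so this holds whenever
$t_i=(y\,\theta(z+2\pi i/3))^{-3}$ for $i=0,1,2$, with $p\ne0$. Now
$\theta(z)=\sin z-p\sin3z+O(p^3)$. Hence the map
$(y,z,p)\mapsto(y\,\theta(z+2\pi i/3))_{i=0,1,2}$ has non-zero Jacobian at $p=0$ when
$y\sin3z\ne0$, and so also for small $p\neq0$. The two polynomials thus agree on an open set, and
they are equal.\qed

\subsection{Proof of Corollary~\ref{trig}}
Let $p\to0$ with $\gamma$ imaginary, so that $[x]=(q^x-q^{-x})/(q-q^{-1})$ with $q>1$. Take $v$
real with $|v|<\frac14$, and
\[
(\beta_1,\beta_2,\beta_3)=(v-\kappa-k,\ v-\kappa-n-1+l,\ -\kappa).
\]
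Then \eqref{hyp} holds and $\lambda+\kappa$ does not depend on $\kappa$. Let
$M=q^{-\kappa}\to\infty$.

We have $\varphi(u)\sim\text{const}\cdot M^3q^{-3u}$, whereas $\varphi(v-\kappa-j)=O(1)$ for fixed
$j$. So $f_h^0$ has order $M^3$, $f_h-f_h^0=O(M)$ and $C_h=O(M^4)$. Thus outgoing cells have order
$M$, and all other boundary cells are $O(M^3)$. Bulk cells and the bottom edge are $O(M^{-1})$, and
interior points have order $M$. The leading term of the sum therefore comes from the configurations
with the fewest outgoing cells, which are the extreme ones.

Give the entries of an AST the six-vertex weights $w_0=a(t),\,b(t),\,q^{-t},\,q^t$ for kind $a$,
kind $b$, $1$ and $-1$, respectively. Up to factors that do not depend on the local configuration,
the leading terms are as follows.
\begin{itemize}
\item An interior point gives $q^h$, and a bulk cell gives
$w_0\,q^{-(\mathrm{NW}+\mathrm{NE}+\mathrm{SW}+\mathrm{SE})/4}$.
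\item A boundary cell with upper, middle and lower heights $d',h,d$ gives
$w_0\,q^{(d+d'-2h)/8}$. If it is outgoing, there is an extra factor $\delta q^{d-3/4}$ on the left
and $\delta q^{d+3/4}$ on the right, where $1/\delta=(q-q^{-1})q^{2t}\varphi(v)$.
\item The bottom edge $(d,d+1)$ gives $q^{d/2}$.
\end{itemize}
Leaving aside the extra factors, the powers of $q$ that involve heights multiply to a constant
times $q^{d/4}$, where $(d,d+1)$ is the bottom edge. When $d$ increases by $2$, the product of the
extra factors is multiplied by $q^{d+2-3/4}/q^{d+1+3/4}=q^{-1/2}$. So the dependence on $d$
cancels. The factors $q^{\mp t}$ multiply to $q^{-(n+1)t}$.

The weight of an AST is therefore asymptotic to a common factor times
\[
a(t)^{2\inv}\,b(t)^{n(n+1)-2\mu-2\inv}.
\]
The same holds for ASMs, by the bulk calculation with $q$ replaced by $q^{-1}$. Since \eqref{norm}
tends to $1$, Theorem~\ref{elliptic} shows that this monomial has the same sum over the ASTs and
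over the ASMs with $T_L\ge k$ and $T_R\ge l$. The pairs $(a(t),b(t))$ fill an open subset of the
plane as $q$ and $t$ vary, and the corollary follows.\qed

\end{document}
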